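\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\mat}[1]{\mathsf{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Three Pump Frequencies Are Optimal for One-Way Quantum Computing\\ in the Optical Frequency Comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One optical parametric oscillator can entangle its frequency comb into a universal resource for one-way quantum computing. The original construction takes fifteen pump frequencies and two polarizations. We prove that three frequencies and one polarization suffice, with no interferometer or modulator. The state supports fault-tolerant computation at levels of squeezing and loss that do not depend on its size. Three is optimal: at fixed squeezing, two pump frequencies yield only lattices of bounded size, and states whose measurement can be simulated from a short classical description.
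\end{abstract}

\maketitle

\paragraph{Introduction}

A useful quantum computer must entangle very many systems, and the apparatus that does so should not grow in complexity with their number. One-way quantum computing (QC) separates this task from the algorithm: a cluster state is prepared first, and local measurements do the rest~\cite{RB01}. Continuous-variable (CV) cluster states~\cite{Men06} suit this model well, because light can be entangled deterministically in many modes at once.

Menicucci, Flammia, and Pfister~\cite{MFP08} showed that one optical parametric oscillator (OPO), with no interferometer, can produce a universal CV cluster state in its optical frequency comb. Their design uses 15 pump frequencies, two polarizations, and four modes per lattice site. Later designs simplified the pump by adding hardware: several OPOs and beamsplitters~\cite{Wang14}, a delay-line interferometer~\cite{Alex16}, or a phase modulator~\cite{Zhu21}. Recently, Lingua \emph{et al.}~\cite{Ling26} drove a microwave parametric amplifier with three equal tones and observed honeycomb-lattice correlations, with about 1~dB of nullifier squeezing. They did not establish universality. Unwanted correlations, known as hidden entanglement~\cite{GA21}, appeared as the pump grew stronger, and their suppression was left open.

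Here we determine how many pump frequencies a bare OPO needs. We show that one strong tone and two weak ones generate a square-lattice CV cluster state in the sense of Ref.~\cite{MFP08}, up to single-mode operations. We then prove that this state is universal at \emph{fixed} squeezing, with all of its spurious edges and hidden entanglement taken into account. Finally, we show that no choice of two tones can do the same. The idea of linking strongly squeezed pairs by weak sidebands is due to Zhu \emph{et al.}~\cite{Zhu21}, who obtained the links from a modulator. Ours come from the pump alone.

\paragraph{CV cluster states from a multitone pump}

We use the model of Ref.~\cite{MFP08}, in which $N$ comb modes (qumodes) start in the vacuum and evolve under
\begin{equation}
\label{eq:H}
\mathcal H(\mat A)=i\hbar\kappa\sum_{m,m'}A_{mm'}\bigl(a_m^\dag a_{m'}^\dag-a_ma_{m'}\bigr).
\end{equation}
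Each pump frequency fills one skew diagonal of the real symmetric matrix $\mat A$ with a constant, so $\mat A$ is Hankel. After a time $\tau$ the quadratures have become $e^{r\mat A}\vec q$ and $e^{-r\mat A}\vec p$, where $r=2\kappa\tau$. We take $[q,p]=i$, so the vacuum variance is $1/2$. A family of states is a CV cluster state with graph $\mat V$ if the variance of every nullifier, meaning every component of $\vec p-\mat V\vec q$, vanishes as $r\to\infty$.

Suppose that $\mat A$ is invertible and only couples a set of ``signal'' modes to the remaining ``idler'' modes. Then $\cosh 2r\mat A$ acts within each set and $\sinh 2r\mat A$ acts between them. After the phase shift $(q,p)\to(-p,q)$ on each idler, the covariance matrix of $(\vec q,\vec p)$ is therefore
\begin{equation}
\label{eq:Sigma}
\Sigma=\frac12\begin{pmatrix}\cosh2r\mat A&\sinh2r\mat A\\ \sinh2r\mat A&\cosh2r\mat A\end{pmatrix}.
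\end{equation}
Let $\mat V=\sgn\mat A=\mat A|\mat A|^{-1}$. This matrix commutes with $\mat A$ and squares to $\mat 1$, so
\begin{equation}
\label{eq:null}
\cov(\vec p-\mat V\vec q)=\cosh2r\mat A-\mat V\sinh2r\mat A=e^{-2r|\mat A|}.
\end{equation}
This is a form of the known correspondence between $\mathcal H(\mat A)$ and cluster states~\cite{Men07,Men11}. Reference~\cite{MFP08} makes $\mat A$ orthogonal, so that $\mat V=\mat A$, and this requirement is what costs 15 pumps. We drop it and control $\sgn\mat A$ directly.

\paragraph{QC-universal cluster state from three pumps}

Fix $L\ge2$, and let $\mat A_L$ be the adjacency matrix of the $L\times L$ square lattice. Let $M$ be the odd number among $L+1$ and $L+2$, and take $N=2ML$ consecutive modes $m=1,\dots,N$ of one polarization. With $P=N+1$, the pump is
\begin{gather}
\label{eq:A}
\mat A=\mat J+\varepsilon\mat K,\qquad J_{mm'}=\delta_{m+m',P},\\
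K_{mm'}=\delta_{m+m',P+2}+\delta_{m+m',P+2M}.\nonumber
\end{gather}
This Hankel matrix has three nonzero skew diagonals.

\emph{Result 1. Let $0<\varepsilon\le1/6$. After single-mode phase shifts, the state generated by Eq.~\eqref{eq:A} satisfies}
\begin{equation}
\label{eq:nu}
\|\cov(\vec p-\mat V\vec q)\|\le\nu=e^{-2r(1-2\varepsilon)},
\end{equation}
\emph{and there is a set $S$ of $L^2$ modes on which}
\begin{equation}
\label{eq:VS}
\mat V_{SS}=\tfrac{\varepsilon}{2}\,\mat A_L+\mat E,\qquad \|\mat E\|_\infty\le24\,\varepsilon^3 .
\end{equation}
\emph{For $\varepsilon=e^{-2r/3}$ and $r\ge3$, measuring $q$ outside $S$ and then displacing and rescaling each remaining mode gives the CV cluster state with graph $\mat A_L$. Its nullifier variances are $\mathcal O(e^{-4r/3})$, uniformly in $L$.}

Here $\|\cdot\|$ is the operator norm and $\|\cdot\|_\infty$ is the largest absolute row sum. The matrix $\mat E$ collects all spurious edges, of every range.

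To prove this, group the modes into macronodes $j=1,\dots,N/2$, each containing a signal $s_j=2j$ and an idler $i_j=P-2j$. The strong pump $\mat J$ exchanges $s_j$ with $i_j$. The weak pumps $\mat K$ couple $s_j$ to $i_k$ exactly when $j-k\in\{1,M\}$, and couple nothing else. Since $\mat J^2=\mat 1$ and $\|\mat K\|\le\|\mat K\|_\infty\le2$, the spectrum of $|\mat A|$ lies in $[1-2\varepsilon,1+2\varepsilon]$. Equation~\eqref{eq:nu} then follows from Eq.~\eqref{eq:null}.

Next we expand the principal-value integral $\sgn\mat A=\pi^{-1}\int_{-\infty}^\infty(\mat A-it)^{-1}dt$ in powers of $\varepsilon$. With $\mat R_t=(\mat J-it)^{-1}=(\mat J+it)/(1+t^2)$,
\begin{equation}
\mat V=\mat J+\sum_{k\ge1}\mat V_k,\quad
\mat V_k=\frac{(-\varepsilon)^k}{\pi}\int_{-\infty}^\infty\!\mat R_t(\mat K\mat R_t)^k\,dt .
\end{equation}
We have $\|\mat R_t\|_\infty=(1+|t|)/(1+t^2)$. This is at most $(1+\sqrt2)/2$, and its square integrates to $\pi+2$. Setting $\beta=2\varepsilon\le1/3$, we conclude that the series converges and
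\begin{equation}
\label{eq:Vk}
\|\mat V_k\|_\infty\le\frac{\pi+2}{\pi}\Bigl(\frac{1+\sqrt2}{2}\Bigr)^{k-1}\beta^k .
\end{equation}
The integrals of $(1+t^2)^{-2}$ and $t^2(1+t^2)^{-2}$ both equal $\pi/2$, so
\begin{equation}
\label{eq:V1}
\mat V_1=\tfrac{\varepsilon}{2}\,(\mat K-\mat J\mat K\mat J).
\end{equation}
Its $(s_j,i_k)$ entry is $+\varepsilon/2$ if $j-k\in\{1,M\}$, is $-\varepsilon/2$ if $k-j\in\{1,M\}$, and is zero otherwise. No boundary approximation has been made.

Now place lattice site $(u_1,u_2)$, with $0\le u_1,u_2<L$, at macronode $j=1+u_1+Mu_2$. Because $M>L$, two sites are neighbors exactly when their labels differ by $1$ or $M$. We form $S$ as a checkerboard: it contains the \emph{signal} of each site with even $j$ and the \emph{idler} of each site with odd $j$.

This choice removes every even order. The sign function is odd, so $\mat V$ links signals only to idlers for all small $\varepsilon$, and hence so does each $\mat V_k$. Within $S$, such a link joins an even $j$ to an odd one. But $\mat J$ and $\mat R_t$ preserve $j$, while $\mat K$ flips its parity because $M$ is odd. Thus $\mat J$ and all $\mat V_k$ with even $k$ vanish on $S\times S$. Summing Eq.~\eqref{eq:Vk} over $k=3,5,\dots$ gives
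\begin{equation}
\|\mat E\|_\infty\le\frac{2.39\,\beta^3}{1-1.46\,\beta^2}\le3\beta^3=24\,\varepsilon^3 .
\end{equation}
By Eq.~\eqref{eq:V1}, each edge from a site with $u_1+u_2=u$ to one with $u_1+u_2=u+1$ has first-order weight $(-1)^u\varepsilon/2$. Multiplying both quadratures of each mode in $S$ by $(-1)^{u(u-1)/2}$ makes all these weights positive. This phase shift changes none of our norms, and we absorb it into $\mat V$. Equation~\eqref{eq:VS} follows.

Finally, let $g=\varepsilon/2$ and measure $q$ on the complement $\bar S$. Displacement by the outcomes and single-mode rescaling give the canonical pairs $\tilde{\vec q}=g^{1/2}\vec q_S$ and $\tilde{\vec p}=g^{-1/2}(\vec p_S-\mat V_{S\bar S}\,\vec q_{\bar S})$, for which
\begin{equation}
\tilde{\vec p}-\mat A_L\tilde{\vec q}=g^{-1/2}\bigl[(\vec p-\mat V\vec q)_S+\mat E\,\vec q_S\bigr].
\end{equation}
Since $\mat E$ is symmetric, $\|\mat E\|\le\|\mat E\|_\infty$. By Eqs.~\eqref{eq:Sigma} and~\eqref{eq:nu}, each component therefore has variance at most
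\begin{equation}
\frac4\varepsilon\Bigl[e^{-2r(1-2\varepsilon)}+288\,\varepsilon^6e^{2r(1+2\varepsilon)}\Bigr].
\end{equation}
For $\varepsilon=e^{-2r/3}$ the product $r\varepsilon$ is bounded, and this expression is $\mathcal O(e^{-4r/3})$. Result~1 is proved. The square-lattice CV cluster state is universal~\cite{Men06}, and the rescaling can be absorbed into the measurements made on it.

\paragraph{Experimental implementation}

Equation~\eqref{eq:A} calls for one nonlinear interaction, one polarization, and a pump carrier with two sidebands, each carrying a fraction $\varepsilon^2$ of the carrier's power. It uses $2+\mathcal O(1/L)$ modes per lattice site. As in Ref.~\cite{MFP08}, the interaction is assumed to be confined to the $N$ chosen modes. The price of the simpler pump is squeezing: the nullifier variance falls as $e^{-4r/3}$, compared with $e^{-2r}$ for an orthogonal $\mat A$.

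Several imperfections change only the value of $\nu$ in Eq.~\eqref{eq:nu}. A uniform loss $\lambda$ replaces $\Sigma$ by $(1-\lambda)\Sigma+\lambda\mat 1/2$. Because $\mat V^2=\mat 1$, it adds at most $\lambda$ to $\nu$. Any other Gaussian error that keeps the means zero and changes $\Sigma$ by $\zeta$ in operator norm adds at most $2\zeta$.

Cavity damping can also be included. At zero analysis frequency, the input-output relation of an OPO below threshold~\cite{CG84} replaces $e^{r\mat A}$ by $(\mat 1+\gamma\mat A)(\mat 1-\gamma\mat A)^{-1}=\exp(2\artanh\gamma\mat A)$, where $\gamma$ is the normalized pump amplitude. The exponent is an odd function of $\mat A$ with the same sign, so $\mat V$ is unchanged. The choice $\gamma=1/(1+3\varepsilon)$ keeps $\gamma\|\mat A\|<1$ and gives
\begin{equation}
\label{eq:damped}
\nu=\Bigl[\frac{1-\gamma(1-2\varepsilon)}{1+\gamma(1-2\varepsilon)}\Bigr]^2\le\frac{25}{4}\,\varepsilon^2 .
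\end{equation}

Each further weak tone adds a lattice dimension. For dimension $D$, take $N=2LM^{D-1}$, put weak tones at $P+2M^{d-1}$ for $d=1,\dots,D$, and put sites at $j=1+\sum_du_dM^{d-1}$. The proof above applies with $\beta=D\varepsilon\le1/3$ and $u=\sum_du_d$. It gives $\nu=e^{-2r(1-D\varepsilon)}$ and $\|\mat E\|_\infty\le3(D\varepsilon)^3$. Four pumps thus give the cubic lattice used in topological fault tolerance~\cite{RHG06}.

\paragraph{Finite squeezing and fault tolerance}

Canonical CV cluster states have a finite squeezing threshold~\cite{Men14}. Our state is not canonical, since it has spurious edges and correlated nullifier noise. Reference~\cite{Zhu21} treats a spurious edge as negligible when its weight is small compared with $e^{-2r}$, and requires the nullifier covariance to be effectively diagonal. We now show that neither condition is needed.

We call random qubit errors \emph{local stochastic with rate $\mu$} if, for every set $T$, all qubits in $T$ suffer an error with probability at most $\mu^{|T|}$.

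\emph{Result 2. Take any zero-mean Gaussian state, pure or mixed, and any real symmetric $\mat V$ with $\|\cov(\vec p-\mat V\vec q)\|\le\nu$. Suppose that $\mat V_{SS}=g\mat A_G+\mat E$ on a set $S$ of modes, where $g>0$, $\mat A_G$ is the adjacency matrix of a graph $G$, and $\|\mat E\|_\infty\le\eta$. Then single-mode operations and classical communication deterministically produce the qubit graph state $|G\rangle$ with local stochastic $Z$ errors of rate}
\begin{equation}
\label{eq:mu}
\mu=\pi(3\nu+4\eta)/g .
\end{equation}

We use the ``downloading'' operation of Han and Lau~\cite{HL25} (see also Ref.~\cite{Pan21}). What is new is the bound for spurious edges and correlated noise. Let $\ell=\sqrt{\pi/g}$. For each mode in $S$, prepare a qubit in $|+\rangle$, displace $q$ by $-\ell$ if the qubit is in $|1\rangle$, and measure $q$. The Kraus operator for outcome $y$ is
\begin{equation}
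\bigl(|0\rangle\langle y|+|1\rangle\langle y+\ell|\bigr)/\sqrt2 .
\end{equation}
Also measure $q$ on every mode outside $S$, and collect all $N$ outcomes in a vector $\vec y$.

First consider a pure input, and write its wave function as $e^{i\vec q^T\mat V\vec q/2}\phi(\vec q)$. The nullifiers act on $\phi$ as $-i\nabla$. Their joint distribution is therefore $|\tilde\phi(\boldsymbol\xi)|^2$, where $\tilde\phi$ is the Fourier transform. Extend each bit string $\vec x\in\{0,1\}^S$ by zeros outside $S$. Up to a global phase, its output amplitude is
\begin{equation}
2^{-|S|/2}\,e^{i\ell\,\vec x^T\mat V\vec y}\,e^{i\ell^2\vec x^T\mat V\vec x/2}\,\phi(\vec y+\ell\vec x).
\end{equation}
The first exponential is a known product of single-qubit phases, and we undo it. This step uses the full matrix $\mat V$, so the large fluctuations of $\vec q$ drop out exactly, even along spurious edges. We then average over $\vec y$ using
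\begin{equation}
\int\!\phi(\vec y+\ell\vec x)\,\phi^*(\vec y+\ell\vec x')\,d\vec y
=\int\!|\tilde\phi(\boldsymbol\xi)|^2e^{i\ell\boldsymbol\xi\cdot(\vec x-\vec x')}d\boldsymbol\xi .
\end{equation}
Since $\ell^2g=\pi$, the term $g\mat A_G$ supplies the controlled-$Z$ gates of $|G\rangle$. The qubits are left in the state $\mathbb E\,[F|G\rangle\langle G|F^\dag]$, where $F$ is diagonal with entries
\begin{equation}
f(\vec x)=\exp\bigl(i\ell\,\boldsymbol\xi_S\cdot\vec x+\tfrac i2\ell^2\,\vec x^T\mat E\,\vec x\bigr)
\end{equation}
and $\mathbb E$ averages over the nullifier distribution. By linearity the same holds for mixed inputs. In our case $\boldsymbol\xi$ is Gaussian, with zero mean and covariance at most $\nu\mat 1$.

Now apply a uniformly random element of the stabilizer group of $|G\rangle$, which is a product of single-qubit Pauli operators. This dephases the state in the basis $Z^{\vec z}|G\rangle$, leaving the error $Z^{\vec z}$ with probability $\mathbb E\,|\langle+|Z^{\vec z}F|+\rangle|^2$. Here $|+\rangle$ denotes the product state on all of $S$. The probability of errors on all of $T$ is
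\begin{align}
P_T&=\mathbb E\,\Bigl\|\prod_{j\in T}\frac{1-X_j}{2}\,F|+\rangle\Bigr\|^2\nonumber\\
&\le4^{-|T|}\max_{\vec x}\mathbb E\,|\Delta_Tf(\vec x)|^2,
\label{eq:PT}
\end{align}
where $\Delta_T$ takes the difference between $x_j=1$ and $x_j=0$ in each variable $j\in T$.

The function $f$ is entire, so each difference can be written as
\begin{equation}
f(1)-f(0)=\oint\frac{dw}{2\pi i}\,\frac{f(w)}{w(w-1)}
\end{equation}
on the circle $|w-\frac12|=c$, for any $c\ge1$. On this circle $|w(w-1)|\ge c^2-\frac14\ge\frac34c^2$. By the Cauchy--Schwarz inequality, $|\Delta_Tf|^2$ is at most $(4/3c)^{2|T|}$ times the average of $|f(\vec w)|^2$ over the $|T|$ circles, with $w_j=x_j$ outside $T$.

On these circles $\vec v=\mathrm{Im}\,\vec w$ is supported on $T$ with $|v_j|\le c$, and $|\mathrm{Re}\,w_j|\le3c/2$ for all $j$. Hence
\begin{align}
\mathbb E\,|f(\vec w)|^2&=e^{-2\ell^2\vec v^T\mat E\,\mathrm{Re}\,\vec w}\;\mathbb E\,e^{-2\ell\boldsymbol\xi_S\cdot\vec v}\nonumber\\
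&\le\exp\bigl[\ell^2(3\eta+2\nu)\,c^2|T|\bigr].
\end{align}
Let $\theta=\ell^2(2\nu+3\eta)$. If $\theta>1$, then $\mu>1$ and there is nothing to prove. Otherwise choose $c^2=1/\theta$. Equation~\eqref{eq:PT} gives $P_T\le(4e\theta/9)^{|T|}\le\mu^{|T|}$, which proves Result~2.

For the three-pump OPO with loss $\lambda$, Results 1 and 2 give the $L\times L$ qubit cluster state with error rate
\begin{equation}
\label{eq:final}
\mu=\frac{6\pi}{\varepsilon}\Bigl[e^{-2r(1-2\varepsilon)}+\lambda\Bigr]+192\pi\,\varepsilon^2 .
\end{equation}
\emph{This rate does not depend on $L$.} It can be made arbitrarily small by fixing first $\varepsilon$ and then $r$ and $\lambda$. For the damped OPO of Eq.~\eqref{eq:damped}, $\mu=\mathcal O(\varepsilon+\lambda/\varepsilon)$.

Universality now follows from the threshold theorem in the following form~\cite{AB08,AGP06}. There is a constant $\mu_c>0$ such that any circuit of size $n$ can be simulated to error $\delta$ by a noisy circuit of size $\mathrm{poly}(n,1/\delta)$ on a line of qubits, using nearest-neighbor gates and resets. The faults may be arbitrary, provided that any $k$ given locations are all faulty with probability at most $\mu_c^k$.

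Such a circuit runs on a square-lattice cluster state of polynomial size, with each location implemented by a patch of at most $b$ qubits for a constant $b$~\cite{RBB03}. Assign each qubit to the patch in which it is measured. Errors within a patch act as a fault at that location only~\cite{AL06}. By a union bound, $k$ given locations are all faulty with probability at most $(b\mu)^k$. Any $\mu\le\mu_c/b$ therefore suffices. \emph{One fixed choice of $\varepsilon$, $r$, and $\lambda>0$ supports efficient universal QC of every size.}

\paragraph{Two pumps are not enough}

For the converse we allow a more general OPO. Each frequency may carry two polarizations. The matrix $\mat A$ may be complex, with $\mathcal H=i\hbar\kappa\sum A_{mm'}a_m^\dag a_{m'}^\dag+\mathrm{H.c.}$, and its entries may vary across the comb. We require only that $A_{mm'}=0$ unless the two frequencies sum to one of two pump frequencies. We normalize $r$ by $\|\mat A\|\le1$.

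\emph{Result 3. Consider any such two-pump state. (a) Suppose that single-mode operations and classical communication turn it into an $L\times L$ qubit cluster state, with one qubit at each of $L^2$ prescribed modes and local stochastic $Z$ errors of rate $\mu\le1/40$. Then $L=\mathcal O((1+r)^2)$, whatever the value of $N$. (b) At fixed $r$, the state is within distance $\delta$ of a matrix product state (MPS) of size $\mathrm{poly}(N,1/\delta)$.}

At fixed $r$, then, two pumps give $L=\mathcal O(1)$, whereas three give $L\sim\sqrt{N/2}$. Part (b) also rules out encodings other than the cluster state. Consider a polynomially long adaptive sequence of single-mode operations, each with polynomially many outcomes, polynomial output dimension, and efficiently computable matrix elements. Its outcomes can be sampled from the MPS in polynomial time~\cite{Vid03}. The MPS depends only on the resource and can be supplied as advice. A two-pump family that was efficiently universal at fixed squeezing would thus imply $\mathrm{BQP}\subseteq\mathrm{P/poly}$.

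Following the entanglement-based approach of Ref.~\cite{VdN06}, we first bound the entanglement across cuts. Each frequency is coupled to at most two others, one through each pump. These couplings form no cycle, because two successive steps always shift the frequency by the difference of the pump frequencies, in the same direction. We can therefore list the modes path by path, so that coupled modes are at most three places apart. Twice the covariance matrix is
\begin{equation}
\sigma=e^{2r\mat h},\qquad
\mat h=\begin{pmatrix}\mathrm{Re}\,\mat A&\mathrm{Im}\,\mat A\\ \mathrm{Im}\,\mat A&-\mathrm{Re}\,\mat A\end{pmatrix},
\end{equation}
with $\|\mat h\|\le1$.

Cut the list anywhere, and let $\sigma_{12}$ be the block of $\sigma$ that joins the two sides. In the degree-$k$ Taylor polynomial of $e^{2r\mat h}$, this block involves at most $3k$ modes on either side, so it has rank at most $6k$. The remainder has norm at most $\sum_{n>k}(2r)^n/n!\le e^{a-k}$, where $a=2er$. The singular values of $\sigma_{12}$, in decreasing order, thus obey $s_{6k+1}\le e^{a-k}$ for all $k\ge0$. Hence
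\begin{equation}
\label{eq:sv}
\sum_i\arsinh s_i\le6\sum_{k\ge0}\arsinh e^{a-k}\le6(a+2)^2 .
\end{equation}
In the last step, there are at most $a+1$ terms with $k\le a$, each at most $a+2$, and the other terms sum to less than~2.

Symplectic maps on the two sides reduce a pure Gaussian state to vacua and two-mode squeezed pairs, with parameters $r_k$~\cite{BR03}. The Schmidt amplitudes of one pair sum to $e^{r_k}$. Those of the whole state, $\alpha_i$, therefore satisfy $(\sum_i\alpha_i)^2=e^{\mathcal E}$, where $\mathcal E=\sum_k2r_k$ is the logarithmic negativity.

Let $\Omega$ denote the symplectic form on either side. These local maps change $\sigma_{12}\Omega\sigma_{12}^T\Omega$ only by a similarity transformation. In the reduced form its nonzero eigenvalues are $\sinh^22r_k$, each occurring twice. By the product inequalities of Weyl and Horn~\cite{Bha97}, the doubled list $(\sinh2r_k)$ is weakly log-majorized by $(s_i)$. Since $t\mapsto\arsinh e^t$ is convex and increasing, $2\mathcal E\le\sum_i\arsinh s_i$. Equation~\eqref{eq:sv} then gives, across every cut,
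\begin{equation}
\label{eq:E}
\mathcal E\le\mathcal E_0=12\,(er+1)^2 .
\end{equation}

For part (a), take $L\ge2$ and choose the cut with $\lfloor L^2/2\rfloor$ output qubits on one side. At least $L/2$ lattice edges cross it. Otherwise, fewer than $L/2$ rows and fewer than $L/2$ columns would be split. All unsplit rows and columns would then lie on one side, leaving fewer than $L^2/4$ qubits on the other.

At most 32 edges touch the ends of a given edge or their neighbors. A greedy choice thus yields $k\ge L/64$ crossing edges, no two of which touch or are joined by an edge. Measuring $Z$ on all other qubits leaves $k$ maximally entangled pairs across the cut, with the same local stochastic errors. By Markov's inequality, with probability at least $1/2$ there are at most $k/10$ errors on these $2k$ qubits. The entropy bound on binomial sums allows at most $2^{0.6k}$ such error patterns.

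Each pattern gives a maximally entangled state of Schmidt rank $2^k$. Its overlap with the output $\rho$ is at most $2^{-k}\|\rho^{T_1}\|_1$, where $T_1$ is the partial transpose. This trace norm starts at $e^{\mathcal E}$ and cannot increase under local operations and classical communication~\cite{VW02}. Thus $1/2\le2^{-0.4k}e^{\mathcal E_0}$, and
\begin{equation}
L\le160\,(1+\mathcal E_0/\ln2).
\end{equation}

For part (b) we use the truncation argument of Ref.~\cite{VC06}. At each cut, $\sum_{i>\chi}\alpha_i^2\le\alpha_{\chi+1}\sum_i\alpha_i\le e^{\mathcal E_0}/\chi$. Let $\Pi_n$ project the first $n$ modes onto the leading $\chi$ Schmidt vectors of the state $|\psi\rangle$. The vector $\Pi_1\cdots\Pi_{N-1}|\psi\rangle$ has Schmidt rank at most $\chi$ at every cut, since the projectors applied after $\Pi_n$ act on one side of cut $n$. By the triangle inequality, it is within $N(e^{\mathcal E_0}/\chi)^{1/2}$ of $|\psi\rangle$. The mean total photon number is at most $Ne^{2r}$, so truncating each mode at $d$ photons adds an error of at most $(Ne^{2r}/d)^{1/2}$ and raises no rank. At fixed $r$, values of $\chi$ and $d$ polynomial in $N$ and $1/\delta$ therefore suffice. This proves Result~3.

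\paragraph{Conclusion}

A single OPO needs three pump frequencies to generate a universal one-way resource at fixed squeezing. One strong tone and two weak ones, in a single polarization, replace the fifteen of Ref.~\cite{MFP08}, and Result~3 excludes two. Result~2 applies beyond this construction. For any Gaussian approximation to a cluster state, it is enough that the nullifier covariance and the summed spurious edges at each node be small compared with the edge weight.

Our threshold is an existence result. Its constants are not optimized, and together with one-dimensional concatenated codes they demand far more squeezing than is available today. It also assumes an ideal coupling of each retained mode to a qubit. Finding the least squeezing at which three pumps become universal remains open.

\end{document}
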